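\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
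\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fJ}{\mathfrak{J}}

\title{\large\textbf{Classification of integral motives of projective homogeneous varieties of inner type $A_n$\\[4pt]
Classification des motifs entiers des variétés projectives homogènes de type intérieur $A_n$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{otherlanguage}{french}
\begin{abstract}
Nous déterminons, sur un corps quelconque, quand deux variétés de drapeaux d'idéaux d'algèbres centrales simples $A$ et $B$ ont des motifs de Chow isomorphes à coefficients entiers. Il faut que $[B]=m[A]$ avec $m$ premier à l'indice de $A$. Pour une variété de Severi-Brauer généralisée, la condition restante est $m\equiv\pm1$ modulo le pgcd de l'exposant de $A$ et de l'indice de la variété. Pour des drapeaux plus longs, certaines puissances explicites de $m$ doivent valoir $\pm1$ modulo des nombres premiers. On obtient ainsi des grassmanniennes tordues non isomorphes ayant le même motif entier.
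\end{abstract}
\end{otherlanguage}

\begin{abstract}
We determine, over an arbitrary field, when two varieties of flags of ideals in central simple algebras $A$ and $B$ have isomorphic Chow motives with integer coefficients. One needs $[B]=m[A]$ with $m$ prime to the index of $A$. For a generalized Severi-Brauer variety, the remaining condition is that $m\equiv\pm1$ modulo the gcd of the exponent of $A$ and the index of the variety. For longer flags, some explicit powers of $m$ have to be $\pm1$ modulo primes. In particular there are non-isomorphic twisted Grassmannians with the same integral motive.
\end{abstract}

\section{Introduction}

We work over an arbitrary field $F$, and $M(X)$ stands for the motive of a smooth projective variety $X$ in the category $\CM(F;\Z)$ of Chow motives with integer coefficients. Let $A$ be a central simple $F$-algebra of degree $n$, and let $\bn=(n_1,\dots,n_t)$ be a sequence of $t\geq2$ positive integers with sum $n$. We write $X(\bn;A)$ for the variety of flags of right ideals in $A$ whose successive quotients have reduced dimensions $n_1,\dots,n_t$. These are the projective homogeneous varieties of positive dimension under absolutely simple groups of inner type $A$. The generalized Severi-Brauer varieties correspond to $t=2$.

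With finite coefficients, the upper summands of their motives were classified by De Clercq \cite{DC}, and the algebra enters only through the subgroup of $\Br(F)$ generated by its class. With integer coefficients the Krull-Schmidt principle fails (\cite{CM}, \cite{CPSZ}), and the motive retains more information. Karpenko \cite[Criterion 7.1]{Kar00} showed that two Severi-Brauer varieties of the same dimension have isomorphic motives exactly when their algebras are isomorphic or opposite. Varieties of small dimension and some further cases are treated in \cite{SZa} and \cite{Zai}. Recently Lin, Sechin and Shinder \cite{LSS} compared motives of homogeneous varieties up to adding Tate motives, and computed the genus of the motive of a Severi-Brauer variety. Here we solve the isomorphism problem itself, for all the varieties $X(\bn;A)$.

Say that a divisor $o$ of $n$ is \emph{critical} for $\bn$ if the remainders of $n_1,\dots,n_t$ modulo $o$ add up to $o$, and put
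$$\mu_o=\frac{(n/o)!}{\lfloor n_1/o\rfloor!\cdots\lfloor n_t/o\rfloor!}.$$

\begin{theo}\label{main}
The motives of $X(\bn;A)$ and $X(\bn';B)$ are isomorphic in $\CM(F;\Z)$ if and only if $\bn'$ is a permutation of $\bn$ and $[B]=m[A]$ in $\Br(F)$ for an integer $m$ prime to $\ind(A)$ satisfying the following condition:
\begin{enumerate}
\item[(i)] if $t=2$, then $m\equiv\pm1$ modulo $\gcd\Bigl(\exp(A),\dfrac{\ind(A)}{\gcd(n_1,\ind(A))}\Bigr)$;
\item[(ii)] if $t\geq3$, then $m^{\mu_o}\equiv\pm1$ modulo $p$ for every prime power $o=p^s$ which divides $\ind(A)$ and is critical for $\bn$.
\end{enumerate}
\end{theo}

In \S2 we build an explicit correspondence between the two varieties and reduce Theorem \ref{main} to a question on determinants of $p$-adic automorphisms. This reduction is the usual genus argument of integral representation theory; versions of it were applied to motives in \cite{PSZ}, \cite{SZh} and \cite{LSS}. In \S3 we control the determinants by means of upper motives. The key existence result is in \S4: under a mild hypothesis, a Severi-Brauer motive occurs in the motive of a flag variety with \emph{every} shift, except possibly the two extreme ones. Theorem \ref{main} is proved in \S5. For $p$-primary division algebras it gives a sharp contrast between Grassmannians and longer flags (Theorem \ref{dicho}).

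\section{Generalities on varieties of flags of ideals}

We refer to \cite{KMRT} for central simple algebras and to \cite{EKM} for motives. We use the contravariant convention: a morphism $M(X)\to M(Y)$ is an element of $\CH^{\dim X}(X\times Y)$, it maps $\CH^l(X)$ to $\CH^l(Y)$, and the shift $(i)$ raises codimensions by $i$. A bar denotes extension of scalars to a separable closure, and a class is \emph{rational} if it is defined over $F$. Projective homogeneous varieties satisfy the nilpotence principle \cite{CGM}: an endomorphism of the motive which vanishes over a field extension is nilpotent.

Let $X=X(\bn;A)$, $d=\dim X=\sum_{i<i'}n_in_{i'}$ and $\nu=\ind(A)$. The tautological flag on $\bar X$ has successive quotients $E_1,\dots,E_t$, and
$$R=\CH(\bar X)=\Z[c_l(E_i)]\big/\bigl(c(E_1)\cdots c(E_t)=1\bigr)$$
depends only on $\bn$. Put $[a]=1+q+\dots+q^{a-1}$ and $[a]!=[1]\cdots[a]$. The Poincaré polynomial of $R$, and the multiple of its derivative which will govern everything, are
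$$P=P_\bn=\frac{[n]!}{[n_1]!\cdots[n_t]!},\qquad w=qP'(q)=\sum_l l\,\rk(R^l)\,q^l .$$

\begin{lem}\label{perm}
Up to isomorphism, $M(X(\bn;A))$ does not change if $\bn$ is permuted or if $A$ is replaced by $A^{\mathrm{op}}$.
\end{lem}
\begin{proof}
Let $Z$ be the variety of decompositions of $A$ as a direct sum of right ideals of reduced dimensions $n_1,\dots,n_t$. For any ordering of $\bn$, the map $Z\to X$ is a composition of torsors under vector bundles. Hence $\CH(X\times T)\to\CH(Z\times T)$ is bijective for every smooth projective $T$, compatibly with correspondences in $T$. The first claim follows by the Yoneda lemma. For the second, use $X(n_1,\dots,n_t;A)\simeq X(n_t,\dots,n_1;A^{\mathrm{op}})$.
\end{proof}

For the rest of this section, $B$ is an algebra of degree $n$ with $[B]=m[A]$, where $m>0$ is prime to $\nu$, and $Y=X(\bn;B)$. We identify $\CH(\bar Y)$ with $R$. Over the separable closure, morphisms between $M(X)$ and $M(Y)$ become elements of the ring $\cM=\prod_{l=0}^d\End(R^l)$.

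\begin{lem}\label{adams}
There is a morphism $\psi_m:M(Y)\to M(X)$ which acts on $R^l$ as multiplication by $m^l$, for all $l$.
\end{lem}
\begin{proof}
Let $Q_i$ be the quotient of the trivial bundle of rank $n$ by the $i$-th step of the flag. The diagonal is cut out in $t-1$ steps by regular sections of the bundles $E_i^\vee\boxtimes Q_i$, so its class is $\prod_{i<t}c_{\mathrm{top}}(E_i^\vee\boxtimes Q_i)$. Replace each $Q_i$ by its image under the $m$-th Adams operation. This multiplies the Chern roots on the second factor by $m$, so the new class on $\bar Y\times\bar X$ acts on $R^l$ by $m^l$.

The image of $Q_i$ is an integral combination of tensor products of exterior powers of $Q_i$, of total degree $m$. If $T$ is such a product, the bundle $E_i^\vee\boxtimes T$ descends to $Y\times X$, because its Tits algebra has class $\pm(m[A]-[B])=0$ (see \cite{Pan}). The new class is therefore rational.
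\end{proof}

Let $\cE\subset\cM$ be the image of $\End(M(X))$, and let $\cE_p=\cE\otimes\Z_p$. For $g\in\cM\otimes\Z_p$ let $\det g\in\Z_p^{d+1}$ be the vector of its determinants on $R^0,\dots,R^d$. Put
$$\Delta_p=\det(\cE_p^\times)\subset(\Z_p^\times)^{d+1}.$$
For a unit $x$ and a polynomial $f=\sum_{l=0}^df_lq^l$ we write $x^f$ for the vector $(x^{f_l})_l$. Thus $\det\psi_m=m^w$, and the vectors of signs are the $(-1)^\kappa$ with $\kappa\in\Z[q]$.

\begin{prop}\label{crit}
If $M(X)\simeq M(Y)$, then $\det g=(-1)^\kappa m^w$ for some $g\in\cE$ and some $\kappa$. Conversely, if there is $\kappa$ such that $(-1)^\kappa m^w\in\Delta_p$ for all primes $p\mid\nu$, then $M(X)\simeq M(Y)$.
\end{prop}
\begin{proof}
For the first claim, compose an isomorphism with $\psi_m$.

For the converse, let $\cH$ and $\cH'$ be the images in $\cM$ of $\Hom(M(Y),M(X))$ and $\Hom(M(X),M(Y))$. Transfer from a common splitting field of degree $\nu$ shows that $\cE$, $\cH$ and $\cH'$ contain $\nu\cM$. For $p\mid\nu$ choose $g_p\in\cE_p^\times$ with determinant $(-1)^\kappa m^w$. Then $f_p=g_p^{-1}\psi_m\in\cH\otimes\Z_p$ has determinant $(-1)^\kappa$. The maps $\SL_a(\Z)\to\SL_a(\Z/\nu)$ are surjective, so there is $f\in\cM^\times$ with $f\equiv f_p$ modulo $\nu\cM\otimes\Z_p$ for all $p\mid\nu$. As $\cM/\cH$ is killed by $\nu$, we have $f\in\cH$.

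Lemma \ref{adams}, with the roles of $A$ and $B$ exchanged, gives $\psi'\in\cH'$ which is invertible modulo $\nu$. If $(\psi'f)^a\equiv1$ modulo $\nu$, with $a\geq1$, then $f^{-1}\equiv(\psi'f)^{a-1}\psi'$ modulo $\nu$. Hence $f^{-1}\in\cH'$. By nilpotence, a morphism inducing $f$ is an isomorphism.
\end{proof}

\section{Upper motives and determinants}

In this section and the next one a prime $p$ is fixed, and motives have coefficients in $\F_p$. Let $D$ be the $p$-primary component of the division algebra underlying $A$, and put
$$N=p^k=\deg(D),\qquad r=p^j=\gcd(n_1,\dots,n_t,N).$$
For $0\leq l\leq k$ let $M_l$ be the upper motive of the variety $Z_l$ of right ideals of reduced dimension $p^l$ in $D$. It is the indecomposable summand of $M(Z_l)$ which contains the Chow group of codimension $0$. For a summand $V$ of a motive, $P_V$ denotes the Poincaré polynomial of $\bar V$. We use the following results of \cite{CM} and \cite[Theorems 3.8 and 4.1]{Kar13}.
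\begin{itemize}
\item The motive of $X$ is a sum of indecomposable motives in a unique way. Each of them is a shift of some $M_l$ with $l\leq j$, and the upper one is $M_j$.
\item The polynomial $P_{M_l}$ has constant term $1$ and degree $\dim Z_l=p^l(p^k-p^l)$. The motive $M_0$ is the whole motive of the Severi-Brauer variety $Z_0=\SB(D)$, so $P_{M_0}=[N]$.
\end{itemize}
Let $\cL(X)\subset\Z[q]$ be the additive group generated by the $P_V$, where $V$ runs over the summands of $M(X)$. Transposing projectors shows that the family of the polynomials of the indecomposable summands is stable under $f\mapsto f^*=q^df(q^{-1})$.

\begin{lem}\label{det}
\begin{enumerate}
\item[(a)] If $x\in\Z_p^\times$ and $f\in\cL(X)$, then $x^f\in\Delta_p$.
\item[(b)] For $1\leq u\leq k$ there is a finite extension $L_u/F$ with $\ind(D_{L_u})=p^{k-u}$, such that $x^f\in\Delta_p$ for all $x\in1+p^u\Z_p$ and $f\in\cL(X_{L_u})\otimes\Z_p$.
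\item[(c)] If $g\in\cE$ is invertible modulo $p$, then $\det g$ is congruent modulo $p$ to a product of vectors $x^f$ with $x\in\F_p^\times$ and $f\in\cL(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The projector of a summand $V$ gives an idempotent in the image $\bar\cE$ of $\cE$ in $\cM/p$. It lifts to an idempotent $e$ of the finite $\Z_p$-algebra $\cE_p$. The unit $1+(x-1)e$ has determinant $x^{P_V}$.

(b) After a finite extension of degree prime to $p$, some maximal subfield of $D$ is a tower of extensions of degree $p$. Let $L_u$ be the $u$-th field of this tower. If $e$ is an idempotent as in (a) over $L_u$, then $p^ue\in\cE_p$ by transfer. So $1+(x-1)e\in\cE_p^\times$ for $x\in1+p^u\Z_p$.

(c) Let the $e_V\in\bar\cE$ come from a complete decomposition of $M(X)$. The local ring $e_V\bar\cE e_V$ has residue field $\F_p$, as it acts on the lowest Chow group of $\bar V$, which is one-dimensional. So $\bar\cE$ modulo its radical is a product of matrix rings over $\F_p$. The finite group $\bar\cE^\times$ is thus generated by the elements $1+(x-1)e_V$ and by elements of $p$-power order, and the latter have trivial determinants.
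\end{proof}

For $1\leq s\leq k$ let $\zeta_s$ be a complex root of unity of order $p^s$. The next two lemmas compare $\cL(X)$ and $w$ at these points.

\begin{lem}\label{values}
Let $f\in\cL(X)$. Then $f(\zeta_s)\in\Z$ if $s\leq j$, and $f(\zeta_s)=0$ if $s>j$.
\end{lem}
\begin{proof}
We first show that if $M_l(i)$ is a summand of $M(X)$, then $p^l\mid i$. Choose an extension $E/F$ such that $A_E$ is a matrix algebra over a division algebra $D'$ of degree $p^l$. Then $Z_l$ has an $E$-point, so the Tate motive $\F_p(i)$ is a summand of $M(X_E)$.

By \cite[\S10]{Kar00}, $M(X_E)$ is a sum of shifts of motives of products of flag varieties of $D'$. The terms are indexed by the matrices $(x_{ac})$ of nonnegative integers with row sums $n_a$ and column sums $p^l$. The columns give the types of the factors, and the shift is a sum of products $x_{ac}x_{a'c'}$. A term with a Tate summand has a zero-cycle of degree prime to $p$. All its factors are then points, that is, all $x_{ac}$ are $0$ or $p^l$. So $p^l\mid i$.

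It now suffices to prove that $P_{M_l}(\zeta_s)$ is an integer for $s\leq l$ and is zero for $s>l$. This holds for the Poincaré polynomial of $Z_l$, whose value at $\zeta_s$ is $\binom{p^{k-s}}{p^{l-s}}$ in the first case and $0$ in the second. Since $M_l$ has the dimension of $Z_l$, the other summands of $M(Z_l)$ are of the form $M_{l'}(i)$ with $l'<l$. They satisfy $p^{l'}\mid i$ by the first step, and we conclude by induction on $l$.
\end{proof}

\begin{lem}\label{deriv}
If $s\leq j$, then $w(\zeta_s)=\frac d2P(\zeta_s)$. If $s>j$, then $P(\zeta_s)=0$. In this case $w(\zeta_s)$ is the product of $\mu_{p^s}$ by a unit of $\Z[\zeta_s,1/p]$ if $p^s$ is critical, and is zero otherwise.
\end{lem}
\begin{proof}
Write $o=p^s$ and $\zeta=\zeta_s$. If $s\leq j$, then $P$ is a product of Gaussian binomials $f=\prod_{u=1}^a(1-q^{b+u})/(1-q^u)$ with $o\mid a$ and $o\mid b$. Putting $C(x)=(x+1)/(x-1)$, we have
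$$\frac{qf'}{f}-\frac{ab}2=\frac12\sum_{u=1}^a\bigl((b+u)C(q^{b+u})-uC(q^u)\bigr).$$
As $q\to\zeta$, the terms with $o\mid u$ tend to $0$. The others tend to $bC(\zeta^u)$, and these add up to $0$ because $C(1/x)=-C(x)$. This proves the first claim.

Now let $s>j$, and write $P$ as a quotient of products of factors $1-q^u$. Those with $o\nmid u$ take values at $\zeta$ which are units of $\Z[\zeta,1/p]$, while $(1-q^{oc})/(1-q^o)$ takes the value $c$. So $P$ vanishes at $\zeta$ to order $n/o-\sum\lfloor n_i/o\rfloor\geq1$. This order is $1$ exactly when $o$ is critical, and then $P/(1-q^o)$ takes the value $\mu_o$ up to a unit.
\end{proof}

We call $X$ \emph{flexible} at $p$ if $t\geq3$ or $j=k$.

\begin{lem}\label{vlem}
If $X$ is flexible at $p$, there is an integral combination $v$ of $q,\dots,q^{d-1}$ such that $w-v\in\cL(X)$ and $v(\zeta_s)=0$ for $s\leq j$. Moreover $v(\zeta_s)=w(\zeta_s)$ for $s>j$.
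\end{lem}
\begin{proof}
The last claim follows from Lemma \ref{values}. Let $U=P_{M_j}$. Its degree $r(N-r)$ is less than $d$. This is clear if $j=k$, and if $t\geq3$ we have $d\geq n_1(n-n_1)+n_2n_3>r(n-r)$. The coefficients of $w$ in degrees $0$ and $d$ are $0$ and $d$. So if $j=0$ we may take $v=w-dU^*$.

Let $j\geq1$. As $r\mid d$, Lemma \ref{values} gives $f^*(\zeta_s)=f(\zeta_s)$ for $f\in\cL(X)$ and $s\leq j$. We claim that there is $f\in\cL(X)$ with $f+f^*=dP$. If $d$ is even, take $f=\frac d2P$. If $d$ is odd, then $p$ is odd and all the $P_{M_l}$ have even degree. So no indecomposable summand has $P_V^*=P_V$, and these summands can be grouped in pairs exchanged by $*$. Take for $f$ the sum of the $dP_V$, with one $V$ chosen in each pair.

By Lemma \ref{deriv}, $f(\zeta_s)=w(\zeta_s)$ for $s\leq j$. The extreme coefficients of $f$ satisfy $f_0+f_d=d$. Hence $v=w-f+f_0(U-U^*)$ has the required properties.
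\end{proof}

\section{Severi-Brauer summands}

\begin{prop}\label{shifts}
If $X$ is flexible at $p$, then $M_0(i)$ is a summand of $M(X)$ for all $1\leq i\leq d-N$. In particular $\cL(X)$ contains every multiple of $[N]$ which is an integral combination of $q,\dots,q^{d-1}$.
\end{prop}

Severi-Brauer summands were described in terms of rational cycles by Zhykhovich \cite{Zhy}. We shall find them with the help of a coaction of the kind studied by Petrov and Semenov \cite{PS}.

Let $O_N=\F_p[h]/(h^N)$, with $h$ primitive of degree $1$, be the Hopf algebra of the infinitesimal group $\alpha_N$. By an \emph{$\alpha_N$-module} we mean a finite-dimensional graded $O_N$-comodule $W$, with coaction written $\rho(y)=\sum_i\partial_i(y)h^i$. We call it \emph{free} if it is a sum of shifts of $O_N$. Put
$$\Sigma_N(W)=\{i\ :\ \partial_{N-1}:W^{i+N-1}\to W^i\text{ is nonzero}\}.$$
The dual of $O_N$ is a local Frobenius algebra with socle spanned by $\partial_{N-1}$. So summands of free modules are free, and $i\in\Sigma_N(W)$ if and only if the shift $O_N(i)$ is a summand of $W$. The set $\Sigma_N$ of a subquotient of $W$ is contained in $\Sigma_N(W)$. The module $O_N\otimes W'$ is free, with one copy of $O_N(i)$ for each basis element of degree $i$ of $W'$. Hence $\Sigma_N(W\otimes W')\supset\Sigma_N(W)+\supp W'$, where $\supp$ denotes the set of degrees which occur.

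The ring $R/p$ is the universal $\F_p$-algebra over which $z^n$ is a product of monic polynomials of degrees $n_1,\dots,n_t$. Since $N\mid n$, the substitution $z\mapsto z+h$ makes it an $\alpha_N$-algebra. In other words, $\rho$ adds $h$ to all Chern roots.

\begin{lem}\label{summand}
If $i\in\Sigma_N(R/p)$, then $M_0(d-N+1-i)$ is a summand of $M(X)$.
\end{lem}
\begin{proof}
A finite extension of degree prime to $p$ does not affect rationality modulo $p$, so we may assume $[A]=[D]$. View $h$ as the hyperplane class of $\bar Z_0$. The bundles $\mathcal O(1)\boxtimes E_a$ descend to $Z_0\times X$. So $\rho(y)$ is a rational class on this product, for every $y\in R/p$.

Choose $y$ of degree $i+N-1$ with $\partial_{N-1}(y)\neq0$, and $y'$ of degree $d-i$ with $\deg(y'\cdot\partial_{N-1}(y))=1$. Then $\rho(y')$ and $\rho(y)$ give morphisms $M_0(d-N+1-i)\to M(X)$ and back. Their composition is
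$$\sum_{a+b=N-1}\deg\bigl(\partial_a(y')\cdot\partial_b(y)\bigr)\,h^a\times h^b,$$
and the coefficient of $1\times h^{N-1}$ is $1$. As $\End(M_0)$ is local, this composition is an automorphism.
\end{proof}

\begin{lem}\label{induce}
Let $R'$ be the reduction modulo $p$ of the Chow ring of split flags of type $\bn'$, where $\bn'$ has sum divisible by $N$ and $\gcd(\bn',N)=r$. Let $W$ be a graded $\alpha_N$-equivariant $R'$-module, free of finite rank over $R'$. Then $W_0=W/R'_+W$ is an $\alpha_r$-module, $c=P_{\bn'}[r]/[N]$ is a polynomial with nonnegative coefficients, and
$$\Sigma_N(W)\supset\supp c+\Sigma_r(W_0).$$
\end{lem}
\begin{proof}
Composing $\rho$ with the augmentation gives an equivariant homomorphism $R'\to O_N$, which sends $c_l(E_a)$ to $\binom{n'_a}{l}h^l$. Its image is $\F_p[h^r]/(h^N)$, the algebra of functions on $\alpha_N/\alpha_r$. Let $\fp$ be its kernel, a nilpotent stable ideal.

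By descent, an equivariant module on $\alpha_N/\alpha_r$ is induced from its fibre at the base point. Let $T_a$ be the fibre of $\fp^a/\fp^{a+1}$. Induction multiplies Poincaré polynomials by $[N]/[r]$, so $\bigoplus_aT_a$ has Poincaré polynomial $c$. As $W$ is free over $R'$, its subquotient $\fp^aW/\fp^{a+1}W$ is induced from $T_a\otimes W_0$. Since $O_r$ induces to $O_N$, the claim follows.
\end{proof}

We shall use twice the following elementary remark.

\smallskip\noindent$(*)$\quad Let $c$ and $g$ be polynomials with nonnegative coefficients such that $\supp(cg)$ is an interval. Then consecutive elements of $\supp c$ differ by at most $\deg g+1$. So $\supp c+I$ is an interval, for every interval $I$ of at least $\deg g+1$ integers.
\smallskip

Let $\Gamma(a,b)$ be the Chow ring modulo $p$ of the Grassmannian of type $(a,b)$. When $r\mid a+b$, it is an $\alpha_r$-module.

\begin{lem}\label{grass}
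Let $r>1$ be a power of $p$, and let $a,b$ be positive multiples of $r$. Then $\Sigma_r(\Gamma(a,b))$ contains the interval $[1,ab-r]$.
\end{lem}
\begin{proof}
Multiplication by the Vandermonde determinant, which is invariant under translation, identifies $\Gamma(a,b)$ with $\bigwedge^a\bigl(\F_p[z]/(z^{a+b})\bigr)$ up to a shift. The $\alpha_r$-module $\F_p[z]/(z^{a+b})$ is the direct sum of the spans of $z^{er},\dots,z^{er+r-1}$, each isomorphic to a shift of $O_r$. Splitting off the last of these blocks gives
\begin{equation}\label{blocks}
\Gamma(a,b)=\bigoplus_{x=0}^r\Gamma(a-x,\,b-r+x)\otimes\Gamma(x,\,r-x)\,\bigl(x(b-r+x)\bigr).
\end{equation}
In particular $\Gamma(a,b-r)$ is a summand. Splitting off the first block shows that $\Gamma(a,b-r)(ar)$ is also a summand. If $p\nmid x$, then $\bigwedge^xO_r$ is a summand of $O_r\otimes\bigwedge^{x-1}O_r$, so $\Gamma(x,r-x)$ is free.

\emph{The case $a=b=r$.} For $p\nmid x$, apply $(*)$ with $g=[r]$. As $x(r-x)+1\geq r$, the $x$-th term of \eqref{blocks} contributes the whole interval
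$$I_x=[\,x^2,\ x^2+2x(r-x)-r+1\,].$$
The interval $I_1$ starts at $1$, and $I_{r-1}$ ends at $r^2-r$. Let $x<x'<r$ be consecutive among the positive integers prime to $p$.
\begin{itemize}
\item If $x'=x+1$, there is no gap between $I_x$ and $I_{x'}$ provided $2x(r-x-1)\geq r-1$. This holds, since $x(r-x-1)\geq r-2$ and $r\geq3$.
\item If $x'=x+2$, then $p^2\mid r$, and there is no gap provided $2x(r-x-2)\geq r+2$. As $x(r-x-2)\geq r-3$, this holds for $r\geq8$.
\end{itemize}
There remains $r=4$, where $I_1=[1,4]$ and $I_3=[9,12]$. Apply Lemma \ref{induce} to the $\alpha_4$-module $\Gamma(2,2)\otimes\Gamma(2,2)$, over its first factor. Here $c=1+q+q^2$, and $\Sigma_2(\Gamma(2,2))\supset[1,2]$ by the case $r=2$. So the term $x=2$ of \eqref{blocks} contributes $4+[1,4]=[5,8]$.

\emph{The general case.} We use induction on $a+b$. As $\Gamma(a,b)\simeq\Gamma(b,a)$, we may assume $b\geq2r$. The two copies of $\Gamma(a,b-r)$ contribute $[1,a(b-r)-r]$ and $[ar+1,ab-r]$. If $b\geq3r$, this is enough. If $b=2r$, the missing interval $[ar-r+1,ar]$ lies in $[r+1,a(r+1)]$, which is contributed by the term $x=1$ of \eqref{blocks}.
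\end{proof}

\begin{proof}[Proof of Proposition \ref{shifts}]
By Lemma \ref{summand} it suffices to show that $\Sigma_N(R/p)$ contains $[1,d-N]$. If $t=2$, then $r=N$. The claim is trivial for $N=1$ and is Lemma \ref{grass} otherwise.

Let $t\geq3$. The $\alpha_N$-algebra $R/p$ does not depend on the order of $\bn$. So we may assume that $\gcd(n_1,N)=r$, and that $n_1=r$ if some $n_i$ equals $r$. Put $a=n_2$, $b=n_3$ and $\bn'=(n_1,a+b,n_4,\dots,n_t)$. Lemma \ref{induce} applies to $W=R/p$, with $W_0=\Gamma(a,b)$. Therefore $\Sigma_N(R/p)$ contains $\supp c+I$, where $I=[0,ab]$ if $r=1$ and $I=[1,ab-r]$ otherwise. Since $c(0)=1$ and $\deg c=d-ab-N+r$, it is enough to see that $\supp c+I$ is an interval.

Let $n'\geq2$ be an entry of $\bn'$, and let $\bn''$ be obtained from $\bn'$ by lowering this entry by one. Then
$$c\cdot\frac{[n']}{[r]}=\frac{[n]}{[N]}\cdot P_{\bn''}.$$
The support of $P_{\bn''}$ is an interval of at least $n-1$ integers, so the support of the right-hand side is an interval. By $(*)$ we are done if $I$ has at least $n'-r+1$ elements. With $n'=a+b$, this holds unless $a=b=r=2$. In this last case $n_1=2$, and we take $n'=n_1$.
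\end{proof}

\section{Main results}

We go back to integer coefficients. For a prime $p$, the notation $N=p^k$, $r=p^j$, $\zeta_s$ and $\cL(X)$ is that of \S3. We begin with the obstruction for generalized Severi-Brauer varieties.

\begin{prop}\label{congr}
Let $t=2$, and let $g\in\cE$ act on $R^0\simeq\Z$ and $R^1\simeq\Z$ by $\lambda_0$ and $\lambda_1$. Then $\lambda_0\equiv\lambda_1$ modulo $\gcd\bigl(\exp(A),\nu/\gcd(n_1,\nu)\bigr)$.
\end{prop}
\begin{proof}
Fix $p$, and let $p^e$ be the $p$-part of $\exp(A)$. We must prove the congruence modulo $p^{\min(e,k-j)}$. We may assume $j<k$, so that $p^j$ is the $p$-part of $n_1$.

Let $\cS$ be the dual of the tautological subbundle. The group $K(\bar X)$ has a basis of Schur classes $\cS^\lambda$, indexed by the partitions in an $n_1\times n_2$ rectangle. Identify $R^1$ with $\Z$ by means of $c_1(\cS)$. Then $n_1c_1(\cS^\lambda)=|\lambda|\rk(\cS^\lambda)$. Let $K^0\subset K(\bar X)$ be the image of $K(X)$. Let $K^1$ be the image, under Morita equivalence, of the Grothendieck group of sheaves of left $A$-modules on $X$. By \cite{LSW} and \cite{Pan}, $K^i$ is spanned by the classes $\ind(A^{\otimes(|\lambda|-i)})\cdot\cS^\lambda$. In particular $\cS\in K^1$.

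For $x\in K^0$ we get $n_1c_1(x)\equiv0$ modulo $\exp(A)$. For $x=\sum x_\lambda\cS^\lambda\in K^1$ we have
\begin{equation}\label{slope}
c_1(x)-\frac{\rk(x)}{n_1}=\sum_\lambda x_\lambda\,(|\lambda|-1)\,\frac{\rk(\cS^\lambda)}{n_1}\ \in\ p^{\min(e,k-j)}\Z_{(p)}.
\end{equation}
Indeed, if $p$ divides $|\lambda|$, then $p^k\mid x_\lambda$. Otherwise $\rk(\cS^\lambda)/n_1$ is $p$-integral and $p^e\mid x_\lambda(|\lambda|-1)$.

Represent $g$ by a cycle on $X\times X$, and let $\tilde g\in K(X\times X)$ be the corresponding combination of structure sheaves. It acts on $K(\bar X)$, preserving $K^0$, $K^1$ and the topological filtration, and it induces $g$ on the associated graded group $R$. So $x=\tilde g(\cS)\in K^1$ has rank $\lambda_0n_1$ and first Chern class $\lambda_1+n_1c_1(\tilde g(1))$. Since $\tilde g(1)\in K^0$, the claim follows from \eqref{slope}.
\end{proof}

The next two statements produce automorphisms.

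\begin{cor}\label{iso}
If $j=k$, then $w\in\cL(X)$.
\end{cor}
\begin{proof}
The polynomial $v$ of Lemma \ref{vlem} vanishes at all the $\zeta_s$, so it is divisible by $[N]$. Apply Proposition \ref{shifts}.
\end{proof}

\begin{theo}\label{prop}
If $t\geq3$ and $p\mid\nu$, then $x^w\in\Delta_p$ for all $x\in1+p\Z_p$.
\end{theo}
\begin{proof}
By Lemma \ref{det}(a), we may replace $w$ by the polynomial $v$ of Lemma \ref{vlem}. Let $\fJ_k\subset\Z_p[q]$ be the ideal generated by the $p^{u-1}[p^{k-u}]$, for $1\leq u\leq k$. Thus $\fJ_1=(1)$, and $\fJ_k=([p^{k-1}])+p\fJ_{k-1}$ for $k\geq2$.

We claim that $v/q\in\fJ_k$. Let $\Phi_s$ be the cyclotomic polynomial of order $p^s$, and let $\theta_s=[N]/\Phi_s$. Then $\theta_s\in\fJ_k$ for $1\leq s\leq k$. This is clear for $s=k$, and it follows for $s<k$ by induction on $k$, because $\Phi_k\equiv p$ modulo $[p^{k-1}]$. The polynomial $\theta_s$ vanishes at $\zeta_{s'}$ for $s'\neq s$, and
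$$\theta_s(\zeta_s)=p^{k-s}\,[p^{s-1}](\zeta_s).$$
Let us check that this number divides $v(\zeta_s)$ in $\Z_p[\zeta_s]$. For $s\leq j$ there is nothing to prove. For $s>j$ we have $v(\zeta_s)=\zeta_sP'(\zeta_s)$, and $\Phi_s\cdots\Phi_k$ divides $P$. So $v(\zeta_s)$ is divisible by $p^{k-s}\Phi_s'(\zeta_s)$. This settles the case $s=1$. For $s\geq2$, the number $[p^{s-1}](\zeta_s)$ divides $p$, which divides $\Phi_s'(\zeta_s)$. Consequently there are $g_s\in\Z_p[q]$ such that $v/q-\sum\theta_sg_s$ vanishes at every $\zeta_s$. This difference is a multiple of $[N]\in\fJ_k$, and the claim follows.

Next, every $f\in\fJ_k$ is a sum $\sum_up^{u-1}[p^{k-u}]f_u$ in which all terms have degree at most $\deg f$. Indeed, for $k\geq2$ the monic polynomial $[p^{k-1}]$ lies in $\fJ_{k-1}$. So the remainder of $f$ modulo $[p^{k-1}]$ lies in $p\fJ_{k-1}$, and we use induction on $k$.

Applying this to $v/q$, we get $v=\sum_up^{u-1}v_u$, where $v_u$ is a multiple of $[p^{k-u}]$ and a $\Z_p$-combination of $q,\dots,q^{d-1}$. The variety $X_{L_u}$ is flexible, so $v_u\in\cL(X_{L_u})\otimes\Z_p$ by Proposition \ref{shifts}. As $x^{p^{u-1}}\in1+p^u\Z_p$, Lemma \ref{det}(b) gives $x^v=\prod_u(x^{p^{u-1}})^{v_u}\in\Delta_p$.
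\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $X=X(\bn;A)$ and $Y=X(\bn';B)$.

\emph{Necessity.} Suppose $M(X)\simeq M(Y)$. The polynomial $P_\bn$ determines $n$, which is the largest order of a root of unity at which it vanishes. It then determines $\prod[n_i]!$, and hence the $n_i$ up to order. By Lemma \ref{perm} we may assume $\bn'=\bn$.

Over $E=F(\SB(A))$ the motive of $Y$ is a sum of Tate motives. So all cycles on the split form of $Y$, and therefore all classes in its Grothendieck group, are defined over $E$. The class of $E_1^\vee$ is indivisible, as $c_1(E_1)$ is, and the Euler pairing is unimodular. Hence $\chi(E_1^\vee\cdot x)=1$ for some $x\in K(Y_E)$. But such an Euler characteristic is the reduced dimension of a virtual $B_E$-module, so it is divisible by $\ind(B_E)$. Thus $B_E$ is split, and $[B]$ is a multiple of $[A]$ by Amitsur's theorem \cite[Theorem 9.3]{Ami}. By symmetry, $[B]=m[A]$ with $m>0$ prime to $\nu$.

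Proposition \ref{crit} gives $g\in\cE$ with $\det g=(-1)^\kappa m^w$. If $t=2$, then $\lambda_0=\pm1$ and $\lambda_1=\pm m$, so Proposition \ref{congr} gives (i).

Let $t\geq3$, and let $p^s\mid\nu$ be critical, so that $s>j$. Put $C=\F_p^\times/\{\pm1\}$. By Lemma \ref{det}(c), the element $w\otimes m$ of $\Z[q]\otimes C$ lies in the image of $\cL(X)\otimes C$. By Lemma \ref{values}, $w(\zeta_s)\otimes m$ is then zero in $\Z[\zeta_s,1/p]\otimes C$. Now Lemma \ref{deriv} shows that $m^{\mu_{p^s}}=1$ in $C$, which is (ii).

\emph{Sufficiency for $t=2$.} By Lemma \ref{perm} we may assume that $\bn'=\bn$, that $m>0$, and that the sign in (i) is $+$. We check that $m^w\in\Delta_p$ for each $p\mid\nu$, so that Proposition \ref{crit} applies with $\kappa=0$. Let $p^e$ be the $p$-part of $\exp(A)$.

If $e\leq k-j$, then $m\equiv1$ modulo $p^e$. Choose $m_1>0$ prime to $\nu$, with $m_1\equiv m$ modulo $p^k$ and $m_1\equiv1$ modulo $\exp(A)$. Then $\psi_{m_1}\in\cE$ and $\psi_m\equiv\psi_{m_1}$ modulo $p^k\cM$. Hence $\psi_m\in\cE_p^\times$.

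If $e>k-j$, then $m\equiv1$ modulo $p^{k-j}$. For $j=k$, use Corollary \ref{iso} and Lemma \ref{det}(a). For $j<k$, Corollary \ref{iso} applies over $L_{k-j}$, and we use Lemma \ref{det}(b).

\emph{Sufficiency for $t\geq3$.} Again assume $\bn'=\bn$ and $m>0$. We now write $N_p$ for the $p$-part of $\nu$, and $v_p$ for the polynomial given by Lemma \ref{vlem} at $p$.

For an odd prime $p\mid\nu$, let $\gamma_p$ generate the group of roots of unity of $\Z_p$. Write $m=\gamma_p^{a_p}x_p$ with $x_p\in1+p\Z_p$. As $p$ is invertible modulo $p-1$,
$$\Z[q]/(p-1,[N_p])\simeq\prod_{s=1}^k\Z[\zeta_s]/(p-1).$$
Condition (ii) says that $p-1$ divides $2a_p\mu_o$ for every critical $o=p^s$ dividing $\nu$. By Lemmas \ref{deriv} and \ref{vlem}, the image of $2a_pv_p$ in this ring is zero. The ring is free over $\Z/(p-1)$, so there is $\kappa_p\in\Z[q]$ with
$$a_pv_p\equiv\tfrac{p-1}2\,\kappa_p\pmod{(p-1,[N_p])}.$$
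Put $\kappa_2=0$. In $\F_2[q]$ the polynomials $[N_p]$, for $p\mid\nu$, are pairwise coprime and prime to $q$. Their degrees add up to at most $n-1\leq d-1$. So there is an integral combination $\kappa$ of $q,\dots,q^{d-1}$ with $\kappa\equiv\kappa_p$ modulo $(2,[N_p])$ for all $p\mid\nu$.

For odd $p$, the polynomial $a_pv_p+\frac{p-1}2\kappa$ is congruent modulo $p-1$ to a multiple of $[N_p]$ supported in $[1,d-1]$. Such a multiple lies in $\cL(X)$ by Proposition \ref{shifts}. In the product
$$(-1)^\kappa m^w=\gamma_p^{\,a_pv_p+\frac{p-1}2\kappa}\cdot\gamma_p^{\,a_p(w-v_p)}\cdot x_p^w$$
the first two factors therefore lie in $\Delta_p$ by Lemma \ref{det}(a). The third one does by Theorem \ref{prop}. If $\nu$ is even, the same argument gives $(-1)^\kappa\in\Delta_2$, and $m^w\in\Delta_2$ by Theorem \ref{prop}. We conclude by Proposition \ref{crit}.
\end{proof}

\begin{rem}
Let $A$ be a division algebra of degree $5$, and let $B$ be the one with $[B]=2[A]$. By Theorem \ref{main} for $\bn=(1,1,3)$, the motives $\bigoplus_{i=0}^3M(\SB(A))(i)$ and $\bigoplus_{i=0}^3M(\SB(B))(i)$ are not isomorphic. This can be checked by hand. Modulo $5$, the rational classes on $\SB(A)\times\SB(B)$ are spanned by the powers of $h_B-2h_A$, where $h_A$ and $h_B$ are the hyperplane classes. So a morphism between the two sums is triangular modulo $5$, and its $i$-th diagonal entry acts on $\CH^l$ by $\lambda_i2^{-l}$ for some $\lambda_i$. Determinants $\pm1$ in codimensions $0,1,2$ force $\lambda_2$ to be a square modulo $5$, whereas in codimensions $7,6$ they force it to be a non-square.

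The first sum is also isomorphic to $M(X(2,3;A))\oplus M(X(2,3;A))(1)$. Hence $M(X(2,3;A))$ is not isomorphic to $M(\SB(B))\oplus M(\SB(B))(2)$, although it has $M(\SB(B))$ as a summand. This should be compared with the decompositions of this motive in \cite{CPSZ} and \cite{Zai}.
\end{rem}

\begin{theo}\label{dicho}
Let $A$ and $B$ be division algebras of degree $p^k$ with $[B]=m[A]$, where $p\nmid m$. The varieties $X(\bn;A)$ and $X(\bn;B)$ can be isomorphic only if $m\equiv\pm1$ modulo $\exp(A)$. Their integral motives are isomorphic if and only if
\begin{itemize}
\item $m\equiv\pm1$ modulo $\gcd\bigl(\exp(A),p^k/\gcd(n_1,p^k)\bigr)$, when $t=2$;
\item $m\equiv\pm1$ modulo $p$, when $t\geq3$.
\end{itemize}
\end{theo}
\begin{proof}
The connected automorphism group of $X(\bn;A)$ is $\PGL_1(A)$ by \cite{Dem}, and it determines $A$ up to passing to the opposite algebra. The case $t=2$ is Theorem \ref{main}(i). For $t\geq3$, the divisor $o=p^k$ is critical and $\mu_o=1$. So Theorem \ref{main}(ii) amounts to $m\equiv\pm1$ modulo $p$.
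\end{proof}

For example, if $A$ has degree and exponent $8$ and $[B]=3[A]$, the twisted Grassmannians $X(2,6;A)$ and $X(2,6;B)$ are not isomorphic but have the same integral motive. For $p=2$ or $3$ and $t\geq3$, the integral motive of $X(\bn;A)$ depends only on $\bn$ and on the subgroup generated by $[A]$, just as its upper motive does by \cite{DC}.

\begin{footnotesize}
\begin{thebibliography}{99}
\bibitem{Ami} S.~A.~Amitsur, \emph{Generic splitting fields of central simple algebras}, Ann. of Math. 62 (1955), 8--43.
\bibitem{CPSZ} B.~Calmès, V.~Petrov, N.~Semenov, K.~Zainoulline, \emph{Chow motives of twisted flag varieties}, Compos. Math. 142 (2006), 1063--1080.
\bibitem{CGM} V.~Chernousov, S.~Gille, A.~Merkurjev, \emph{Motivic decomposition of isotropic projective homogeneous varieties}, Duke Math. J. 126 (2005), 137--159.
\bibitem{CM} V.~Chernousov, A.~Merkurjev, \emph{Motivic decomposition of projective homogeneous varieties and the Krull-Schmidt theorem}, Transform. Groups 11 (2006), 371--386.
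\bibitem{DC} C.~De Clercq, \emph{Classification of upper motives of algebraic groups of inner type $A_n$}, C. R. Math. Acad. Sci. Paris 349 (2011), 433--436.
\bibitem{Dem} M.~Demazure, \emph{Automorphismes et déformations des variétés de Borel}, Invent. Math. 39 (1977), 179--186.
\bibitem{EKM} R.~Elman, N.~Karpenko, A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, AMS Colloquium Publications 56, 2008.
\bibitem{Kar00} N.~Karpenko, \emph{Cohomology of relative cellular spaces and of isotropic flag varieties}, St. Petersburg Math. J. 12 (2001), 1--50.
\bibitem{Kar13} N.~Karpenko, \emph{Upper motives of algebraic groups and incompressibility of Severi-Brauer varieties}, J. Reine Angew. Math. 677 (2013), 179--198.
\bibitem{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, \emph{The book of involutions}, AMS Colloquium Publications 44, 1998.
\bibitem{LSW} M.~Levine, V.~Srinivas, J.~Weyman, \emph{$K$-theory of twisted Grassmannians}, $K$-Theory 3 (1989), 99--121.
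\bibitem{LSS} H.-Y.~Lin, P.~Sechin, E.~Shinder, \emph{Tate-stable equivalence of motives}, arXiv:2612.40983.
\bibitem{Pan} I.~Panin, \emph{On the algebraic $K$-theory of twisted flag varieties}, $K$-Theory 8 (1994), 541--585.
\bibitem{PS} V.~Petrov, N.~Semenov, \emph{Hopf-theoretic approach to motives of twisted flag varieties}, Compos. Math. 157 (2021), 963--996.
\bibitem{PSZ} V.~Petrov, N.~Semenov, K.~Zainoulline, \emph{$J$-invariant of linear algebraic groups}, Ann. Sci. Éc. Norm. Supér. 41 (2008), 1023--1053.
\bibitem{SZa} N.~Semenov, K.~Zainoulline, \emph{On classification of projective homogeneous varieties up to motivic isomorphism}, arXiv:math/0507176.
\bibitem{SZh} N.~Semenov, M.~Zhykhovich, \emph{Integral motives, relative Krull-Schmidt principle, and Maranda-type theorems}, Math. Ann. 363 (2015), 61--75.
\bibitem{Zai} K.~Zainoulline, \emph{Motivic decomposition of a generalized Severi-Brauer variety}, arXiv:math/0601666.
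\bibitem{Zhy} M.~Zhykhovich, \emph{Decompositions of motives of generalized Severi-Brauer varieties}, Doc. Math. 17 (2012), 151--165.
\end{thebibliography}
\end{footnotesize}
\end{document}
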